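\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\n}{\mathbb{N}}
\newcommand{\starn}{{}^*\mathbb{N}}
\newcommand{\starA}{{}^*\!A}
\newcommand{\ld}{\underline{d}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lBD}{\operatorname{\ell BD}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

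\begin{document}

\title[Optimal approximate geometric progressions]{Optimal approximate geometric progressions in sets of positive logarithmic density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonstandard analysis, log density, geometric progressions, law of the iterated logarithm}

\begin{abstract}
Di Nasso, Goldbring, Jin, Leth, Lupini, and Mahlburg showed that a set $A\subseteq\n$ of positive Banach logarithmic density contains geometric progressions of every length up to a bounded factor, and later up to a factor of two. We determine how small the error can be made. For every $l\geq 2$ there are arbitrarily large integers $a,r$ such that $a,ar\in A$ and each $ar^i$ with $i\leq l$ is within
$r^{i-1}\exp(-\sqrt{2\ln_2r\ln_4r}\,\ln_3r)$
of $A$, where $\ln_j$ is the $j$-fold logarithm. The constant $2$ cannot be increased, even for sets of lower density close to $1$. More generally, we characterize the admissible errors by Kolmogorov's integral test. The proof combines recurrence on a quotient of a Loeb measure space with a random divisibility chain.
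\end{abstract}

\maketitle

\section{Introduction}

A theorem of Davenport and Erd\H{o}s \cite{DE} implies that every set of positive upper logarithmic density contains a pair $a,ar$ with $r>1$ an integer. The same holds for sets of positive Banach log density (defined in Section 2), by an inequality of Ahlswede, Khachatrian, and S\'ark\"ozy \cite{AKS}. One cannot add the term $ar^2$, as the square-free numbers show. Thus a geometric counterpart of Szemer\'edi's theorem for such sets has to allow an error.

A counterpart of this kind was found by Di Nasso, Goldbring, Jin, Leth, Lupini, and Mahlburg \cite{monad}. They proved that if $A\subseteq\n$ has positive Banach log density and $l$ is given, then there is a constant $n$ for which one can find arbitrarily large $a,r\in\n$ with each of $a,ar,\ldots,ar^l$ within a factor $n$ of an element of $A$. In \cite{approx} they lowered the factor to $2$, and showed that this is best possible, in a one-sided sense, for progressions consisting of powers of $2$. We know of no later improvement. In both results, the error allowed at the term $ar^i$ is of the order $ar^i$.

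In this paper we show that the correct order is slightly less than $r^{i-1}$, with no dependence on $a$, and we locate the threshold. For a nondecreasing function $\phi:[1,\infty)\to[1,\infty)$ and $r\geq16$, set
\begin{equation}\label{defpsi}
\psi_\phi(r):=\frac1r\,u^{-\phi(u)\sqrt u}\quad(u=\ln\ln r),\qquad
I(\phi):=\int_1^\infty\frac{\phi(t)}{t}e^{-\phi(t)^2/2}\,dt.
\end{equation}
Our main result (Theorem \ref{main}) is that if $I(\phi)=\infty$ and $A$ has positive Banach log density, then for every $l$ there are infinitely many $r$ for which
\begin{equation}\label{goal}
\dist(ar^i,A)\leq\psi_\phi(r)\,r^i\qquad(0\leq i\leq l)
\end{equation}
holds on a set of $a$ of positive Banach log density. Since $\psi_\phi(r)<1/r$, the first two terms belong to $A$, and the factor $2$ is replaced by $1+o(1/(ar))$. Conversely (Theorem \ref{converse}), if $I(\phi)<\infty$, then there are sets of lower density arbitrarily close to $1$ for which \eqref{goal} has no solution with $l=2$ and $r$ large.

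One may instead ask for a single bound on the errors of all the terms. Here the answer resembles Khintchine's theorem on Diophantine approximation: for $l\geq2$ and $\psi$ nonincreasing, the bound $\psi(r)r^l$ can always be achieved if and only if $\sum_r\psi(r)=\infty$ (Theorem \ref{uniform} and Example \ref{uniformexample}).

We take from \cite{monad} the idea of passing to a quotient of a logarithmic Loeb space on which multiplication preserves measure. Our quotient is finer, since we only identify points at finite distance. Recurrence in it produces progressions all of whose terms are at finite distance from $\starA$. To bound these distances we average over $r$, and the more ratios are available, the better the bound. The requirement that $a$ and $ar$ both lie in $A$ can make ratios scarce. We get the largest supply by taking $a$ to have unusually few prime factors below some level and $ar$ to have unusually many. This is how $I(\phi)$, the integral in Kolmogorov's test for random walks, enters the problem.

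Several other ingredients have predecessors. Erd\H{o}s, S\'ark\"ozy, and Szemer\'edi \cite{ESS} found the related quantity $\exp(c\sqrt{\ln\ln x}\,\ln\ln\ln x)$ when counting the pairs $a\mid b$ in a set of positive upper logarithmic density. Random chains go back to Lubell's proof of Sperner's theorem \cite{lubell} and were recently used to great effect in the divisibility poset by Alexeev et al.\ \cite{chains}. Richter \cite{richter} averages over ratios that are products of primes in order to extend the Davenport--Erd\H{o}s theorem in a different direction. The law of the iterated logarithm for prime factors is due to Erd\H{o}s (see \cite[Chapter 1]{HT}), and our use of a hitting distribution to control a second moment comes from Benjamini, Pemantle, and Peres \cite{BPP}. Our results do not decide the question from \cite{BBHS} of whether syndetic sets contain exact geometric progressions; see \cite{GKR} for that problem.

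Section 2 sets up the measure spaces, and Section 3 proves the criterion of Khintchine type. In Section 4 we construct one link of the random chain. The main theorem is proved in Section 5 and its converse in Section 6.

\section{Densities, monads, and measures}

\subsection{Densities}

\begin{convention}
We write $\n=\{1,2,\ldots\}$, $p$ for a prime, $v_p$ for the $p$-adic valuation, and $\ln_j$ for the $j$-fold iterate of $\ln$. The constants implied by $O$ and $\ll$ are absolute unless we indicate otherwise. We work in a countably saturated nonstandard extension.
\end{convention}

\begin{definition}
The \emph{lower density} and the \emph{Banach log density} of $A\subseteq\n$ are
$$\ld(A):=\liminf_{n\to\infty}\frac{|A\cap[1,n]|}{n},\qquad
\lBD(A):=\lim_{n\to\infty}\sup_{k\geq1}\frac1{\ln n}\sum_{x\in A\cap[k,nk]}\frac1x.$$
\end{definition}

The second limit exists, and $\ld(A)\leq\lBD(A)$; see \cite[Section 2]{monad}.

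\subsection{Loeb measure spaces}

Until the end of Section 5, we fix $A\subseteq\n$ with $\lBD(A)=2\delta>0$. Given $k,N\in\starn$ with $N$ infinite, the formula
$$\nu(E):=\st\Bigg(\frac1{\ln N}\sum_{x\in E\cap[k,Nk]}\frac1x\Bigg)\qquad(E\subseteq\starn\text{ internal})$$
determines a Loeb probability measure $\nu$ on $\starn$. By the definition of $\lBD$,
\begin{equation}\label{transfer}
\nu({}^*\!B)\leq\lBD(B)\quad\text{for every }B\subseteq\n,
\end{equation}
and we can choose $k$ so that $\nu(\starA)=2\delta$. We fix such $k$ and $N$.

\begin{lemma}\label{scaling}
If $q\in\n$, $h\in\n\cup\{0\}$, and $E$ is measurable, then
$$\nu\{x:qx+h\in E\}=q\,\nu\{z\in E:z\equiv h\ (\mathrm{mod}\ q)\}.$$
In particular, $\nu$ is shift invariant and each residue class modulo $q$ has measure $1/q$.
\end{lemma}

\begin{proof}
For internal $E$, substitute $z=qx+h$ in the sum defining the left side. Replacing $1/x$ by $q/z$ changes this sum by a finite amount, and so does replacing the range $[qk+h,qNk+h]$ by $[k,Nk]$. These changes become infinitesimal on division by $\ln N$. The general case follows by approximating $E$ from inside and outside by internal sets.
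\end{proof}

\subsection{The quotient space}

The \emph{monad} $[x]$ of $x\in\starn$ is the set of points at finite distance from $x$. Let $\cI$ be the $\sigma$-algebra of measurable unions of monads. The restriction of $\nu$ to $\cI$ makes the set of monads into a probability space.

\begin{proposition}\label{preserving}
For $q\in\n$, the map $[x]\mapsto[qx]$ is an invertible measure-preserving transformation of this space. Moreover, $\cI$ is independent of the $\sigma$-algebra generated by the residue classes with standard moduli.
\end{proposition}

\begin{proof}
For $E\in\cI$, the left side in Lemma \ref{scaling} does not depend on $h$. Averaging over $0\leq h<q$ shows that it equals $\nu(E)$. This gives both the invariance of the measure and the independence. The inverse map is induced by $z\mapsto\lceil z/q\rceil$. By Lemma \ref{scaling}, the preimage of an internal set under the latter map has the same measure as the set, so this map is measurable.
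\end{proof}

Let $\cP$ be a finite set of standard primes. We write $\langle\cP\rangle$ for the set of $w\in\n$ with all prime factors in $\cP$, and $x_\cP:=\prod_{p\in\cP}p^{v_p(x)}$. Under $\nu$, the variable $x_\cP$ is almost surely finite and has the distribution
$$\mu_\cP(w):=\frac1w\prod_{p\in\cP}\Big(1-\frac1p\Big)\qquad(w\in\langle\cP\rangle).$$
If $\cP_1,\ldots,\cP_j$ are disjoint, then $x_{\cP_1},\ldots,x_{\cP_j}$ and $\cI$ are jointly independent. Let $\nu_{\cP,w}$ be $\nu$ conditioned on $x_\cP=w$. It agrees with $\nu$ on $\cI$. By Lemma \ref{scaling},
\begin{equation}\label{push}
\text{multiplication by }q\in\langle\cP\rangle\text{ carries }\nu_{\cP,w}\text{ to }\nu_{\cP,wq}.
\end{equation}

Our source of recurrence is the following theorem of Furstenberg and Katznelson \cite{FK}; see also \cite{polymath}.

\begin{fact}[Multidimensional density Hales--Jewett theorem]\label{dhj}
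For $l,m\in\n$ and $\epsilon>0$, there is $K\in\n$ with the following property. Every subset of $\{0,\ldots,l\}^K$ of density at least $\epsilon$ contains an $m$-dimensional subspace, that is, the set of all words that are constant on each of $m$ given disjoint nonempty sets of coordinates and take prescribed values elsewhere.
\end{fact}

Given $q_1,\ldots,q_K$ and $\beta\subseteq\{1,\ldots,K\}$, we write $q_\beta:=\prod_{s\in\beta}q_s$.

\begin{lemma}\label{recurrence}
For $l,m\in\n$, there are $K\in\n$ and $c_0>0$ such that, whenever $Y\in\cI$, $\nu(Y)\geq\delta$, and $q_1,\ldots,q_K\in\n$, there are disjoint nonempty $\beta_1,\ldots,\beta_m\subseteq\{1,\ldots,K\}$ with
$$\nu\{x:xq_{\beta_1}^{e_1}\cdots q_{\beta_m}^{e_m}\in Y\text{ for all }0\leq e_1,\ldots,e_m\leq l\}\geq c_0.$$
\end{lemma}

\begin{proof}
Apply Fact \ref{dhj} with $\epsilon=\delta/2$. By Proposition \ref{preserving}, the set of words $(e_1,\ldots,e_K)$ with $x\prod_sq_s^{e_s}\in Y$ has density at least $\delta$ on average over $x$. Hence it has density at least $\delta/2$, and so contains a subspace, for a set of $x$ of measure at least $\delta/2$. A single subspace occurs on a set of measure at least $c_0:=\frac\delta2(l+1+m)^{-K}$. By Proposition \ref{preserving} again, we can remove the factor contributed by its prescribed coordinates.
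\end{proof}

\subsection{Gaps}

Set $d(x):=\dist(x,\starA)$, and for real $s>0$ let
$$V(s):=\{x\in\starn:d(x)\text{ is finite and }d(x)>s\}.$$
Countable additivity gives $\nu(V(s))\to0$ as $s\to\infty$. Let $f$ be the indicator function of $\starA$, let $g:=\EE(f\mid\cI)$, and set
\begin{equation}\label{defY}
Y:=\{x:g(x)\geq\delta\text{ and }d(x)\text{ is finite}\}.
\end{equation}
The set where $d$ is infinite belongs to $\cI$ and misses $\starA$, so $g$ vanishes almost everywhere on it. Since $\int g\,d\nu=2\delta$, we have $Y\in\cI$ and $\nu(Y)\geq\delta$.

The next lemma will show that, on average over $r$, the points $xr^i$ seldom fall in long finite gaps of $\starA$.

\begin{lemma}\label{spread}
Let $\pi$ be a finitely supported probability distribution on $\n$, let $H$ be a positive real function on its support, and let $i\in\n\cup\{0\}$. For every measurable $V$,
$$\sum_r\pi(r)\,\nu\{x:xr^i+h\in V\text{ for all integers }0\leq h\leq H(r)\}\leq\nu(V)+\sqrt\Delta,$$
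where
$$\Delta:=\sum_{r,s}\pi(r)\pi(s)\frac{\gcd(r,s)^i}{\max(H(r),H(s))}.$$
\end{lemma}

\begin{proof}
Put $n_r:=\lfloor H(r)\rfloor+1$ and
$$F_r(z):=\frac{r^i}{n_r}\,\big|\{0\leq h<n_r:z\equiv h\ (\mathrm{mod}\ r^i)\}\big|,\qquad F:=\sum_r\pi(r)F_r.$$
By Lemma \ref{scaling}, $\int F\,d\nu=1$ and the sum to be bounded is at most $\int_VF\,d\nu$. With $D:=\gcd(r,s)^i$, the Chinese remainder theorem gives
\begin{align*}
\int F_rF_s\,d\nu&=\frac{D}{n_rn_s}\big|\{(h,h'):0\leq h<n_r,\ 0\leq h'<n_s,\ D\mid h-h'\}\big|\\
&\leq1+\frac{D}{\max(n_r,n_s)}.
\end{align*}
Thus $\|F-1\|_2^2\leq\Delta$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{A common bound for all terms}

We begin with the easier of our two criteria, which needs only the results above.

\begin{theorem}\label{uniform}
Suppose that $\lBD(A)>0$, that $l\geq2$, and that $\psi:\n\to(0,\infty)$ is nonincreasing with $\sum_r\psi(r)=\infty$. Then, for infinitely many $r\in\n$, the set
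$$\{a\in\n:\dist(ar^i,A)\leq\psi(r)r^l\text{ for }0\leq i\leq l\}$$
has positive Banach log density.
\end{theorem}

\begin{proof}
Take $K,c_0$ from Lemma \ref{recurrence} with $m=1$, and let $\cR$ be the set of $r\in\n$ with $\nu\{x:x,xr,\ldots,xr^l\in Y\}\geq c_0$. We first check that $\ld(\cR)>0$ (compare \cite{DLMS}). Choose a longest sequence $q_1,\ldots,q_j$, possibly empty, no nonempty subproduct of which lies in $\cR$; the lemma shows that $j<K$. Let $M$ be its product. By maximality, each $n\in\n$ has a multiple $en\in\cR$ with $e\mid M$, whence $\ld(\cR)\geq M^{-2}$.

Fix $R_0$ large enough that $V:=V(\sqrt{R_0}/2)$ has measure less than $c_0/(2l+2)$. Let $\Psi(R):=\sum_{r\leq R}\psi(r)$, and let $S$ be the sum of $\psi(r)$ over those $r\in\cR\cap[R_0,R]$ with $\psi(r)\geq r^{-3/2}$. By partial summation and the convergence of $\sum r^{-3/2}$, the ratio $S/\Psi(R)$ is bounded away from $0$ as $R\to\infty$. For these $r$, put $\pi(r):=\psi(r)/S$ and $H(r):=\psi(r)r^l/2\geq\sqrt{R_0}/2$. For $i\leq l$, the quantity $\Delta$ of Lemma \ref{spread} satisfies
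$$\Delta\leq\frac4{S^2}\sum_{s\leq R}\psi(s)\sum_{r\geq s}\frac{\gcd(r,s)^2}{r^2}
\leq\frac8{S^2}\sum_{s\leq R}\psi(s)\sum_{e\mid s}\frac1e\leq\frac{16\Psi(R)}{S^2}.$$
In the second step we grouped the $r$ according to $e=s/\gcd(r,s)$. In the third we used $\sum_{s\leq R,\,e\mid s}\psi(s)\leq\Psi(R)/e$. Hence $\Delta\to0$ as $R\to\infty$.

If $xr^i\in V(2H(r))$, then $xr^i+h\in V$ for $0\leq h\leq H(r)$. So, for large $R$, Lemma \ref{spread} yields an $r\in\cR$ with $r\geq R_0$ and $\sum_{i=0}^l\nu\{x:xr^i\in V(2H(r))\}<c_0$. For this $r$, the inequalities $d(xr^i)\leq2H(r)$, $0\leq i\leq l$, hold on a set of positive measure. We conclude by \eqref{transfer}.
\end{proof}

The divergence of the series is necessary.

\begin{example}\label{uniformexample}
If $l\geq2$, $\sum_r\psi(r)<\infty$, and $\epsilon>0$, then there are $B\subseteq\n$ and $R\in\n$ such that $\ld(B)>1-\epsilon$ and $\dist(ar^l,B)>\psi(r)r^l$ for all $a\in\n$ and $r>R$.
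\end{example}

\begin{proof}
Take $R$ large, so that in particular $\psi(r)\leq1/2$ for $r>R$. Delete from $\n$ every integer within $\psi(r)r^l$ of some $ar^l$ with $r>R$. At most $\sum_{r>R}2Xr^{-l}(2\psi(r)r^l+1)<\epsilon X/2$ integers are deleted from $[1,X]$.
\end{proof}

\section{Prime factors and random walks}

\subsection{The Poisson model}

Going through the primes in increasing order and starting at $0$, assign to $p$ the interval $I_p:=(t,\min(t+1/p,\lfloor t\rfloor+1)]$, where $t$ is the right endpoint of the previous interval. Every positive integer $n$ is then the right endpoint of some $I_p$, and this $p$ is at least $e^n$. Thus $\sum_p(1/p-|I_p|)<1$, and Mertens' theorem gives
\begin{equation}\label{mertens}
\ln_2p=t+O(1)\qquad(t\in I_p).
\end{equation}

Label each point of $I_p$ by $p$. The \emph{value} of a finite set of points of $(0,\infty)$ is the product of their labels. Let $\Pi$ be a Poisson process of rate $1$. For a finite set of primes $\cP$, the restriction of $\Pi$ to $\bigcup_{p\in\cP}I_p$ has value $w\in\langle\cP\rangle$ with probability
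\begin{equation}\label{domination}
\prod_{p\in\cP}e^{-|I_p|}\frac{|I_p|^{v_p(w)}}{v_p(w)!}\leq\frac1w\prod_{p\in\cP}e^{-|I_p|}\ll\mu_\cP(w).
\end{equation}

For a fixed integer $U\geq0$, let $S_n:=\Pi(U,U+n]-n$. This is a random walk whose steps have mean $0$, variance $1$, and finite moments of all orders. The next fact is therefore a case of Feller's theorem \cite{feller}.

\begin{fact}[Kolmogorov--Erd\H{o}s--Feller test]\label{test}
Let $\phi\geq1$ be nondecreasing. For either choice of sign, the probability that $\pm S_n>\phi(n)\sqrt n$ for infinitely many $n$ is $0$ if $I(\phi)<\infty$ and $1$ if $I(\phi)=\infty$.
\end{fact}

Only the values of $\phi$ at large arguments matter here. The integrand of $I(\phi)$ decreases when $\phi$ increases. Convergence is unaffected if we replace $\phi(t)$ by $\phi(3t)$, by $\phi(t)+1/\phi(t)$, or, when $\phi\geq2$, by $\phi(t)-1/\phi(t)$; all of these are again nondecreasing. Finally, for $c>0$, the integral $I(c\sqrt{\ln_2t})$ diverges exactly when $c\leq\sqrt2$.

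We also need the upper bound sieve \cite[Theorem 2.2]{HR}, applied to $x/w$.

\begin{fact}\label{sieve}
Let $y\geq2$, let $\cP$ be a set of primes not exceeding $y$, and let $w\in\langle\cP\rangle$. Among any $M\geq wy^2$ consecutive positive integers, $O(M\mu_\cP(w))$ satisfy $x_\cP=w$.
\end{fact}

\subsection{Hitting the boundary}

The second moment computation in the next lemma follows \cite{BPP}.

\begin{lemma}\label{weights}
Suppose that $I(\phi)=\infty$. For every $n_0$, there are a finite set $\cN$ of integers $n\geq n_0$, positive integers $b_n$, and a probability distribution $(\theta_n)_{n\in\cN}$ such that, with $L_n:=\{S_n=-b_n\}$ and $R_n:=\{S_n=b_n\}$:
\begin{enumerate}
\item $(\phi(2n)+1/\phi(2n))\sqrt n\leq b_n<2\sqrt{n\ln_2n}$ for $n\in\cN$;
\item $0\leq b_n-b_m\leq n-m$ for $m\leq n$ in $\cN$;
\item $\theta_n\leq2\PP(L_n)$ for $n\in\cN$;
\item $\displaystyle\sum_{m,n\in\cN}\theta_m\theta_n\frac{\PP(L_m\cap L_n)}{\PP(L_m)\PP(L_n)}\ll1$, and likewise with $R$ in place of $L$.
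\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $n_0$ is large. For $t\geq16$, set
$$\phi_1(t):=\min\Big(\phi(t)+\frac1{\phi(t)},\,2\sqrt{\ln_2t}\Big),\qquad\phi_2(t):=\frac1t\int_{2t}^{3t}\phi_1,$$
and let $b_n:=\lceil\phi_2(n)\sqrt n\rceil$. The function $\phi_2$ is nondecreasing and $\phi_1(2t)\leq\phi_2(t)\leq\phi_1(3t)$, so $I(\phi_2)=\infty$. The function $\phi_2(t)\sqrt t$ is locally Lipschitz, with derivative at most $3\phi_1(3t)t^{-1/2}\leq0.6\,t^{-0.4}$ for large $t$. Therefore, for $n_0\leq m\leq n$,
\begin{equation}\label{regular}
b_n\leq n^{0.6},\qquad0\leq b_n-b_m\leq\min(n-m,\,1+(n-m)^{0.6}).
\end{equation}
This gives (2). Call $n$ \emph{admissible} if $b_n<2\sqrt{n\ln_2n}$. For such $n$, the minimum defining $\phi_1(2n)$ is attained by its first entry, so (1) holds.

By Fact \ref{test}, almost surely the integer $S_n+b_n$ is positive infinitely often and nonpositive infinitely often. It decreases by at most $1$ at each step, so it vanishes infinitely often. By the same fact, almost surely $|S_n|<2\sqrt{n\ln_2n}$ for all large $n$. Hence almost surely $L_n$ occurs for infinitely many admissible $n$. Choose a finite set $\cN$ of admissible $n\geq n_0$ with $\PP(\bigcup_{n\in\cN}L_n)\geq1/2$. Let $\tau$ be the least $n\in\cN$ for which $L_n$ occurs, and let $\theta$ be the distribution of $\tau$ given that it exists.

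The Markov property gives, for $n\in\cN$,
$$\sum_{m\leq n}\theta_m\PP(L_n\mid L_m)\leq2\sum_{m\leq n}\PP(\tau=m)\PP(L_n\mid L_m)=2\PP(L_n).$$
This implies (3), and it bounds the sum in (4) by $4$.

It remains to pass from $L$ to $R$. Let $X$ be a Poisson variable with mean $\lambda\in\n$. For integers $0\leq j\leq\min(\lambda,1+\lambda^{0.6})$, the ratio
$$\frac{\PP(X=\lambda+j)}{\PP(X=\lambda-j)}=\frac{\lambda}{\lambda+j}\prod_{0<t<j}\Big(1-\frac{t^2}{\lambda^2}\Big)^{-1}$$
lies between two positive absolute constants. By \eqref{regular}, the same is true of $\PP(R_n)/\PP(L_n)$ and, for $m\leq n$, of $\PP(R_n\mid R_m)/\PP(L_n\mid L_m)$. This completes the proof of (4).
\end{proof}

\subsection{A random ratio}

\begin{definition}
For a random variable $W$ with values in $\langle\cP\rangle$, set
$$\|W\|_\cP:=\Big(\sum_w\frac{\PP(W=w)^2}{\mu_\cP(w)}\Big)^{1/2}.$$
A \emph{lift} of $W$ is a random point $x\in\starn$ whose conditional distribution, given $W$ and all the other discrete random variables under consideration, is $\nu_{\cP,W}$.
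\end{definition}

The distribution of a lift has a density with respect to $\nu$. This density depends only on $x_\cP$, and its $L^2$ norm is $\|W\|_\cP$.

Fix $l\geq2$ and $\phi$ with $I(\phi)=\infty$. We call a pair $(x,r)\in\starn\times\n$ with $r\geq16$ \emph{bad} if $xr^i\in V(\psi_\phi(r)r^i)$ for some $2\leq i\leq l$.

\begin{proposition}\label{link}
There is an absolute constant $C\geq1$ with the following property. For all $Z\geq16$ and $\epsilon>0$, there are a finite set $\cP$ of primes greater than $Z$ and a pair of random variables $W,Q\in\langle\cP\rangle$ such that:
\begin{enumerate}
\item $Q>1$, and $Q$ takes finitely many values;
\item $\|W\|_\cP\leq C$ and $\|WQ\|_\cP\leq C$;
\item if $x$ is a lift of $W$, then the probability that $(x,cQ)$ is bad for some positive integer $c\leq Z$ is at most $\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $U\in\n$ such that all points of $(U,\infty)$ have labels greater than $Z$. Apply Lemma \ref{weights} with $n_0$ large in terms of all the data, including $U$. Set $t_n:=U+n+\lceil2\ln n\rceil$. Let $\cP$ be the set of labels of the interval $T:=(U,\max_{n\in\cN}t_n+1]$, and let $\cP_n$ be the set of labels of $(U,U+n]$.

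Choose $J\in\cN$ with distribution $\theta$. Given $J=n$, choose two independent sets of points. The first is $\Pi$ restricted to $T$ and conditioned on $L_n$; let $W$ be its value. The second consists of $2b_n$ uniform points of $(U,U+n]$ and one uniform point of $(t_n,t_n+1]$, all independent; let $Q$ be its value. Then (1) is clear.

Given the number of points of $\Pi$ in an interval, these points are independent and uniform. Also, adding one uniform point to a Poisson process on a unit interval weights its distribution by the number of points. So, with $\xi_n:=\Pi(t_n,t_n+1]$, the first set and the union of the two sets have the densities
$$\sum_n\theta_n\frac{1_{L_n}}{\PP(L_n)}\qquad\text{and}\qquad\sum_n\theta_n\frac{\xi_n1_{R_n}}{\PP(R_n)}$$
with respect to the distribution of $\Pi$ on $T$. Given $R_m\cap R_n$, each of $\xi_m,\xi_n$ is either Poisson with mean $1$ or, by Lemma \ref{weights}(2), binomial with mean at most $2$. Thus $\EE(\xi_m\xi_n\mid R_m\cap R_n)\ll1$. By Lemma \ref{weights}(4), both densities have second moment $O(1)$. Now (2) follows from \eqref{domination} and the Cauchy--Schwarz inequality.

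For (3), fix $c\leq Z$ and $2\leq i\leq l$, and write $r:=cQ$. It suffices to show that
\begin{equation}\label{toshow}
\PP\big(xr^i\in V(\psi_\phi(r)r^i)\big)\to0\qquad\text{as }n_0\to\infty.
\end{equation}
Set $\eta_n:=e^{-1}n^{-\phi(2n)\sqrt n}$ and $k_n:=2b_n$.

\medskip
\noindent\textbf{Claim:} Given $J=n$, we have $\ln_2r=t_n+O(1)$ and $\psi_\phi(r)\geq\eta_n/r$. Moreover,
\begin{equation}\label{atoms}
\PP(Q=q\mid J=n)\leq e^{-\sqrt n}\,2^{-k_n-1}\frac{\eta_n}{q}\qquad(q\in\n).
\end{equation}

\noindent\textbf{Proof of Claim:} By \eqref{mertens}, the last point contributes $e^{t_n+O(1)}$ to $\ln r$. The other points and the factor $c$ contribute $O(ne^{U+n})=o(e^{t_n})$. This proves the first assertion. In particular, $u:=\ln_2r$ lies in $[n,n+3\ln n]$. Since $\phi(2n)<2\sqrt{\ln_2n}$, we get $\phi(u)\sqrt u\ln u\leq\phi(2n)\sqrt n\ln n+1$, which is the second assertion.

The label of the last point is the largest prime factor of $Q$, and the other labels can be ordered in at most $k_n!$ ways. So the left side of \eqref{atoms} is at most $(k_n/n)^{k_n}/q$. By Lemma \ref{weights}(1),
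\begin{align*}
k_n\ln\frac{n}{2k_n}&\geq b_n\ln n-O(\sqrt n\ln_2n)\\
&\geq\phi(2n)\sqrt n\ln n+\frac{\sqrt n\ln n}{2\sqrt{\ln_2n}}-O(\sqrt n\ln_2n).
\end{align*}
For large $n$, this exceeds $\ln(2/\eta_n)+\sqrt n$, which proves the claim.

\medskip
Given $J=n$, the point $x$ is independent of $r$. By \eqref{domination}, applied to $\cP\setminus\cP_n$, its conditional density with respect to $\nu$ is $O(\rho_n)$, where
$$\rho_n(z):=\frac{\PP(W_{\cP_n}=z_{\cP_n}\mid J=n)}{\mu_{\cP_n}(z_{\cP_n})}.$$
We need two properties of $\rho_n$. First, \eqref{domination} and Lemma \ref{weights}(3) give
\begin{equation}\label{pointwise}
\theta_n\rho_n\ll1.
\end{equation}
Second, let $y:=\max\cP_n$ and $M_n:=\lceil\exp\exp t_n\rceil$. Given $J=n$ we have $W_{\cP_n}\leq y^n$, so $\rho_n$ is periodic with a standard period. Since $y^{n+2}\leq M_n$, Fact \ref{sieve} gives
\begin{equation}\label{local}
\frac1{M_n}\sum_{0\leq s<M_n}\rho_n(z+s)\ll1\qquad\text{for every }z.
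\end{equation}

Put $H_n(r):=\eta_nr^{i-1}/2$. By the claim, $H_n(r)\geq\sqrt r$, and there is a constant $C_1$, depending only on $l$, such that the numbers $G_n^\pm:=\exp\exp(t_n\pm C_1)$ satisfy
$$G_n^-\leq H_n(r)\leq M_nr^l\leq G_n^+$$
whenever $J=n$. In the event \eqref{toshow}, the distance $d(xr^i)$ is finite and exceeds $2H_J(r)$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1:} $2H_J(r)<d(xr^i)\leq2G_J^+$. Let $V_n:=\{z:G_n^-<d(z)\leq3G_n^+\}$. In this case, $xr^i+h\in V_J$ for $0\leq h\leq H_J(r)$. We apply Lemma \ref{spread} to $V_n$, $H_n$, and the distribution of $r$ given $J=n$. For two values $r=cq$ and $r'=cq'$, we have
$$\frac{\gcd(r,r')^i}{\max(H_n(r),H_n(r'))}\leq\frac{2}{\eta_n}\frac{\gcd(r,r')^2}{r'}=\frac{2c}{\eta_n}\frac{\gcd(q,q')^2}{q'}.$$
As $q$ has at most $2^{k_n+1}$ divisors, $\sum_{q'\in\n}(\gcd(q,q')/q')^2\leq2^{k_n+2}$. Using \eqref{atoms} for $q'$, we obtain $\Delta\leq4ce^{-\sqrt n}$. By \eqref{pointwise}, the probability of Case 1 is
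$$\ll\sum_{n\in\cN}\Big(\nu(V_n)+2\sqrt c\,e^{-\sqrt n/2}\Big).$$
The $t_n$ are distinct integers, so each point lies in $O(C_1+1)$ of the sets $V_n$. All of these sets are contained in $V(G_{n_0}^-)$. The sum therefore tends to $0$ as $n_0\to\infty$.

\medskip
\noindent\textbf{Case 2:} $xr^i\in V(2G_J^+)$. Condition on $J=n$ and on $r$, and set
$$E:=\{z:zr^i\in V(2G_n^+)\},\qquad E':=\{z:zr^i+h\in V(G_n^+)\text{ for all }0\leq h<r^i\}.$$
Averaging Lemma \ref{scaling} over $h$ gives $\nu(E')\leq\nu(V(G_n^+))$. If $z+s\in E$ for some $0\leq s<M_n$, then $z\in E'$, because $M_nr^i\leq G_n^+$. By shift invariance and \eqref{local},
$$\int_E\rho_n\,d\nu=\int\frac1{M_n}\sum_{0\leq s<M_n}1_E(z+s)\rho_n(z+s)\,d\nu(z)\ll\nu(E').$$
Thus Case 2 has probability $O(\nu(V(G_{n_0}^+)))$, which also tends to $0$. This proves \eqref{toshow}.
\end{proof}

\section{Geometric progressions}

We can now prove the main theorem. We multiply a random point by several of the ratios just constructed, obtaining a divisibility chain. By recurrence, with probability bounded below, every two members of the chain begin a geometric progression in $Y$. It then suffices to find two members of the chain in $\starA$.

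\begin{theorem}\label{main}
Suppose that $\lBD(A)>0$, that $l\geq2$, and that $\phi:[1,\infty)\to[1,\infty)$ is nondecreasing with $I(\phi)=\infty$. Then, for infinitely many $r\in\n$, the set
$$A_r:=\{a\in A:ar\in A\text{ and }\dist(ar^i,A)\leq\psi_\phi(r)r^i\text{ for }2\leq i\leq l\}$$
has positive Banach log density.
\end{theorem}

\begin{proof}
Let $f,g,Y$ be as in \eqref{defY}, and let $R\geq16$ be given. We find a suitable $r>R$. Choose $m$ with $(m+1)\delta\geq3$, take $K,c_0$ from Lemma \ref{recurrence}, and set $c_1:=c_0(m+1)^{-K}$. Then choose $B\in\n$ and $\epsilon>0$ such that
\begin{equation}\label{constants}
(m+1)C^KB^{-1/2}\leq c_1,\qquad m^2C^K\sqrt\epsilon<c_1/m.
\end{equation}

Apply Proposition \ref{link} $BK$ times in succession with this $\epsilon$. At each stage, take $Z$ larger than $R$, than all the primes used so far, and than the product of the largest values of all the earlier variables $Q$. Split the resulting triples $(\cP,W,Q)$ into $B$ consecutive groups of $K$, and let $\cP^{(j)}$ be the union of the sets of primes in the $j$th group. Let $\mathcal F_j$ be the $\sigma$-algebra generated by $\cI$ and $x_{\cP^{(j)}}$, and set $f_j:=\EE(f\mid\mathcal F_j)-g$. The $\mathcal F_j$ are conditionally independent given $\cI$, so the $f_j$ are projections of $f$ onto mutually orthogonal subspaces of $L^2(\nu)$. Hence $\|f_j\|_2\leq B^{-1/2}$ for some $j$.

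We keep only this group, and list its members in order as $(\cP_s,W_s,Q_s)$, $1\leq s\leq K$. Take the pairs $(W_s,Q_s)$ to be independent. Put $\cP:=\cP^{(j)}$ and $W:=W_1\cdots W_K$, and let $x$ be a lift of $W$. For $\alpha\subseteq\{1,\ldots,K\}$, \eqref{push} shows that $xQ_\alpha$ is a lift of $WQ_\alpha$. By independence, $\|WQ_\alpha\|_\cP\leq C^K$.

There are at most $(m+1)^K$ possibilities for $\beta_1,\ldots,\beta_m$ in Lemma \ref{recurrence}, and every $\nu_{\cP,w}$ agrees with $\nu$ on $\cI$. We can therefore fix disjoint nonempty $\beta_1,\ldots,\beta_m$ such that the event
$$\cE:=\{xQ_{\beta_1}^{e_1}\cdots Q_{\beta_m}^{e_m}\in Y\text{ for all }0\leq e_1,\ldots,e_m\leq l\}$$
has probability at least $c_1$. For $0\leq t\leq m$, let $\alpha_t:=\beta_1\cup\cdots\cup\beta_t$ and $x_t:=xQ_{\alpha_t}$.

\medskip
\noindent\textbf{Claim 1:} $\EE[1_\cE f(x_t)]\geq\delta\,\PP(\cE)-C^KB^{-1/2}$ for $0\leq t\leq m$.

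\noindent\textbf{Proof of Claim 1:} Condition on all the $W_s$ and $Q_s$, and write $w:=WQ_{\alpha_t}$. By the invertibility in Proposition \ref{preserving}, the event $\cE$ then has the form $\{x_t\in E\}$ with $E\in\cI$. Since $E\cap\{z:z_\cP=w\}\in\mathcal F_j$, we have
$$\Big|\int_E(f-g)\,d\nu_{\cP,w}\Big|=\Big|\int_Ef_j\,d\nu_{\cP,w}\Big|\leq\int|f_j|\,d\nu_{\cP,w}.$$
Removing the conditioning and using the Cauchy--Schwarz inequality, we get
$$\big|\EE[1_\cE(f-g)(x_t)]\big|\leq\|WQ_{\alpha_t}\|_\cP\,\|f_j\|_2\leq C^KB^{-1/2}.$$
On $\cE$ we have $x_t\in Y$, so $g(x_t)\geq\delta$. The claim follows.

\medskip
\noindent\textbf{Claim 2:} For $0\leq s<t\leq m$, the pair $(x_s,x_t/x_s)$ is bad with probability at most $C^K\sqrt\epsilon$.

\noindent\textbf{Proof of Claim 2:} Let $e:=\max(\alpha_t\setminus\alpha_s)$, and let $Z$ be the parameter used to construct $Q_e$. Then $x_t/x_s=cQ_e$ for some random positive integer $c\leq Z$. It thus suffices to bound the probability that $(x_s,cQ_e)$ is bad for some $c\leq Z$.

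Let $x'$ be a lift of $W_e$ with respect to $\cP_e$ alone. Since $e\notin\alpha_s$, the distribution of $(x_s,W_e,Q_e)$ has a density with respect to that of $(x',W_e,Q_e)$, namely $\prod_{h\neq e}F_h(x'_{\cP_h})$. Here $F_h$ is the density with respect to $\mu_{\cP_h}$ of $W_hQ_h$ if $h\in\alpha_s$, and of $W_h$ otherwise. The variables $x'_{\cP_h}$ with $h\neq e$ are independent with distributions $\mu_{\cP_h}$, so this product has $L^2$ norm at most $C^K$. The claim now follows from Proposition \ref{link}(3) and the Cauchy--Schwarz inequality.

\medskip
Let $\Sigma:=\sum_{t=0}^mf(x_t)$. By Claim 1 and \eqref{constants},
$$\EE[1_\cE\Sigma]\geq3\PP(\cE)-c_1\geq2\PP(\cE).$$
Since $\Sigma\leq1+m1_{\{\Sigma\geq2\}}$, the event $\cE\cap\{\Sigma\geq2\}$ has probability at least $c_1/m$. By Claim 2 and \eqref{constants}, it still has positive probability after we remove all outcomes in which some pair $(x_s,x_t/x_s)$ is bad. Hence there are $s<t$ and a standard integer $r>R$ such that, with positive probability, $\cE$ occurs, $x_t=x_sr$, both $x_s$ and $x_t$ lie in $\starA$, and $(x_s,r)$ is not bad.

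For such an outcome and $2\leq i\leq l$, we have
$$x_sr^i=xQ_{\beta_1}\cdots Q_{\beta_s}Q_{\beta_{s+1}}^i\cdots Q_{\beta_t}^i\in Y.$$
So $d(x_sr^i)$ is finite, and it is at most $\psi_\phi(r)r^i$ because $(x_s,r)$ is not bad. This means that $x_s\in{}^*(A_r)$. The distribution of $x_s$ is absolutely continuous with respect to $\nu$, whence $\nu({}^*(A_r))>0$. By \eqref{transfer}, $\lBD(A_r)>0$.
\end{proof}

\section{Optimality}

In this section we show that the condition $I(\phi)=\infty$ is necessary. We use the following consequence of \cite[Theorem 01]{HT}.

\begin{fact}\label{meanvalue}
If $F:\n\to[0,1]$ is multiplicative and $R\geq2$, then
$$\sum_{r\leq R}F(r)\ll R\exp\Big(\sum_{p\leq R}\frac{F(p)-1}p\Big).$$
\end{fact}

Suppose that $\phi$ is nondecreasing and $I(\phi)<\infty$, so that $\phi(u)\to\infty$. Replacing $\phi(u)$ by $\min(\phi(u),2\sqrt{\ln_2u})$ for large $u$ preserves the convergence and can only increase $\psi_\phi$. We may therefore assume that $2\leq\phi(u)\leq2\sqrt{\ln_2u}$ for large $u$. For $0<\lambda\leq1$, set
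$$\kappa_\lambda(u):=\Big(\phi(u)-\frac\lambda{\phi(u)}\Big)\sqrt u,$$
which is nondecreasing for large $u$. Let $\Omega(x;y):=\sum_{p\leq y}v_p(x)$. The next lemma is a form of the law of the iterated logarithm for prime factors, proved in the usual way.

\begin{lemma}\label{lil}
As $y_0\to\infty$, the lower density of the set
$$A_0:=\{x\geq y_0:|\Omega(x;y)-\ln_2y|\leq\kappa_{1/2}(\ln_2y)\text{ for all }y_0\leq y\leq x\}$$
tends to $1$.
\end{lemma}

\begin{proof}
Let $\gamma_p$ be independent variables with $\PP(\gamma_p=j)=(1-1/p)p^{-j}$ for $j\geq0$. The total variation distance between $\gamma_p$ and $\Pi(I_p)$ is $O(p^{-2}+1/p-|I_p|)$, which is summable. So we may couple them in such a way that almost surely $\gamma_p=\Pi(I_p)$ for all large $p$. Almost surely we also have $\Pi(n,n+1]\leq\ln n$ for all large $n$. Taking $U=0$ and $u=\ln_2y$, we deduce from \eqref{mertens} that almost surely
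$$\sum_{p\leq y}\gamma_p-u=S_{\lfloor u\rfloor}+O(\ln u)\qquad\text{for all large }y.$$
By Fact \ref{test}, almost surely $|S_n|\leq\kappa_1(n)$ for all large $n$. Hence the probability $\epsilon(y_0)$ that $|\sum_{p\leq y}\gamma_p-u|>\kappa_{3/4}(u)$ for some $y\geq y_0$ tends to $0$ as $y_0\to\infty$.

Now let $X\to\infty$, put $z:=X^{1/\ln_2X}$, and let $\cP$ be the set of primes up to $z$. The averages of $\ln x_\cP$ and of $\Omega(x;X)-\Omega(x;z)$ over $x\leq X$ are $O(\ln z)$ and $O(\ln_3X)$, respectively. So all but $o(X)$ integers $x\leq X$ satisfy
$$x_\cP\leq\sqrt X\qquad\text{and}\qquad\Omega(x;X)-\Omega(x;z)\leq(\ln_3X)^2.$$
By Fact \ref{sieve}, all but $O(\epsilon(y_0)X)$ of these also satisfy $|\Omega(x;y)-\ln_2y|\leq\kappa_{3/4}(\ln_2y)$ for $y_0\leq y\leq z$. For such $x$ and $z<y\leq X$, we have
$$|\Omega(x;y)-\ln_2y|\leq\kappa_{3/4}(\ln_2z)+(\ln_3X)^2+\ln_3X\leq\kappa_{1/2}(\ln_2y).$$
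Thus $\ld(A_0)\geq1-O(\epsilon(y_0))$.
\end{proof}

\begin{theorem}\label{converse}
Suppose that $\phi:[1,\infty)\to[1,\infty)$ is nondecreasing with $I(\phi)<\infty$, and let $\epsilon>0$. Then there are $A\subseteq\n$ with $\ld(A)>1-\epsilon$ and $y_0\in\n$ such that no integers $a\geq1$ and $r\geq y_0$ satisfy
$$\dist(ar^i,A)\leq\psi_\phi(r)r^i\qquad(i=0,1,2).$$
\end{theorem}

\begin{proof}
Make the reduction above and write $\psi:=\psi_\phi$. Take $y_0=2^{j_0}$ large, so that in particular $r^{-2}\leq\psi(r)<r^{-1}$ for $r\geq y_0$. Call $(a,r)$ \emph{relevant} if $r\geq y_0$ and $a,ar\in A_0$. Let $A$ be obtained from $A_0$ by deleting, for every relevant pair, all the integers within $\psi(r)r^2$ of $ar^2$. The inequalities for $i=0,1$ force $a,ar\in A$, and then the inequality for $i=2$ fails. It remains to show that few integers have been deleted.

For $j\geq j_0$, put $u_j:=\ln\ln(2^j)$ and
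$$\cR_j:=\{r\geq2^j:\Omega(r;2^j)\leq2\kappa_{1/2}(u_j)\}.$$
If $(a,r)$ is relevant and $2^j\leq\min(a,r)<2^{j+1}$, then $r\in\cR_j$, because $\Omega(r;2^j)=\Omega(ar;2^j)-\Omega(a;2^j)$. For $R\geq2^j$, Fact \ref{meanvalue} applied to $F(r):=u_j^{-\Omega(r;2^j)/2}$ gives
$$|\cR_j\cap[1,R]|\leq u_j^{\kappa_{1/2}(u_j)}\sum_{r\leq R}F(r)\ll\frac Rj\,u_j^{\kappa_{1/2}(u_j)}e^{\sqrt{u_j}}.$$
For $r\geq2^j$ we have $r\psi(r)\leq u_j^{-\phi(u_j)\sqrt{u_j}}$. Hence, for every $R>0$,
\begin{equation}\label{deleted}
\sum_{r\in\cR_j,\ r\leq R}\psi(r)r^2\ll\frac{R^2}j\exp\Big(\sqrt{u_j}-\frac{\sqrt{u_j}\ln u_j}{2\phi(u_j)}\Big)\leq\epsilon_jR^2,
\end{equation}
where $\epsilon_j:=j^{-1}e^{-\sqrt{u_j}}$. Since $u_j=\ln j+O(1)$, the series $\sum_j\epsilon_j$ converges.

A relevant pair deletes at most $3\psi(r)r^2$ integers, and it deletes none from $[1,X]$ unless $ar^2\leq2X$. Consider such pairs with $2^j\leq\min(a,r)<2^{j+1}$. If $r<2^{j+1}$, then there are at most $2X/4^j$ choices for $a$. If $a<2^{j+1}$, then there are at most $2^j$ choices for $a$, and $r^2\leq2X/2^j$. In either case, \eqref{deleted} bounds the number of deleted integers by $O(\epsilon_jX)$. Consequently
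$$\ld(A)\geq\ld(A_0)-O\Big(\sum_{j\geq j_0}\epsilon_j\Big),$$
and by Lemma \ref{lil} this exceeds $1-\epsilon$ when $j_0$ is large.
\end{proof}

Taking $\phi(u)=c\sqrt{\ln_2u}$ for large $u$ in Theorems \ref{main} and \ref{converse}, we obtain:

\begin{corollary}
For $l\geq2$ and $c>0$, the following are equivalent:
\begin{enumerate}
\item for every $A\subseteq\n$ with $\lBD(A)>0$, there are arbitrarily large $a,r\in\n$ such that
$$\dist(ar^i,A)\leq r^{i-1}\exp\big(-c\sqrt{\ln_2r\,\ln_4r}\,\ln_3r\big)\qquad(0\leq i\leq l);$$
\item the same conclusion holds for every $A\subseteq\n$ with $\ld(A)>0$;
\item $c\leq\sqrt2$.
\end{enumerate}
\end{corollary}

\end{document}
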